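\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\renewcommand\P{\mathbb P}
\newcommand\I{\mathcal I}
\newcommand\cR{\mathcal R}
\newcommand\Pb{\mathbf P}
\newcommand\W{\mathbf W}
\newcommand\fh{\mathfrak h}
\newcommand\e{\mathrm e}
\newcommand\di{\mathrm d}
\newcommand\eps{\varepsilon}
\newcommand\CL{\Xi^{\mathrm{CL}}_{\I}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scal}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of the Germinet--Klein characterizations of the region of complete localization}
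\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Germinet and Klein characterized the region of complete localization of a random operator by the decay, in expectation, of its eigenfunction correlations. Their proof that this decay is sufficient rests on their converse to the multiscale analysis and, through it, on the four multiscale analyses of their bootstrap method. We give a direct proof, on the lattice and in the continuum, that uses neither result. It has a single induction on scales, at a fixed energy, and a finite difference identity takes the place of the energy interval analysis. The same argument gives the characterization by the decay of Fermi projections.
\end{abstract}

\section{Introduction}

We consider the random operators to which the multiscale analysis \cite{FS,VDK,GK1} applies in the presence of a Wegner estimate. Examples are the Anderson model, its continuum and magnetic versions, and acoustic and Maxwell operators with random coefficients. The \emph{region of complete localization} of such an operator consists of the energies near which the conclusion of the bootstrap multiscale analysis \cite{GK1} holds. This conclusion concerns two distant boxes of side $L$. For every $\zeta<1$, outside an event of probability $\e^{-L^\zeta}$, at each energy of an interval one of the two boxes has an exponentially decaying Green's function.

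The main theorem of Germinet and Klein in \cite{GK} identifies this region with the region where eigenfunction correlations decay in expectation, a property they call strong SUDEC (summable uniform decay of eigenfunction correlations). That complete localization implies SUDEC takes a few lines. The difficulty is in the converse, which \cite{GK} reduces to \cite[Theorem~4.2]{GK5}. That theorem starts from time averaged moments of wave packets, uses the kernel estimates of \cite{GK2} for smooth functions of the operator to reach a finite volume criterion, and then calls on \cite{GK1}. The latter consists of four multiscale analyses, two at a fixed energy and two on energy intervals. The extension to nonergodic operators in \cite{RM} takes the same route. Fractional moments provide another link between infinite and finite volume decay \cite{ASFH,AENSS}, but under additional assumptions on the randomness.

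Here we prove the theorem from its hypotheses. Apart from the generalized eigenfunction expansion, which is needed to state it, the only result we quote is the Combes--Thomas estimate. The converse has three steps.

First, a finite geometric series turns the decay of spectral projections in an interval into decay of the resolvent. This gives an initial estimate in finite volume, with no time evolution and no smooth functional calculus. We pass from infinite to finite volume by the method of \cite[Lemma~6.4]{GK5}. A splitting of the resolvent similar in spirit to ours, with entire functions, is used by Elgart and Klein \cite{EK}.

Second, one induction at a fixed energy gives exponential decay, for all exponents $\zeta<1$ in the probability at once. We follow the norm of the resolvent between the boundary of a box and a growing concentric cube. This norm increases with the cube, so a shell containing a bad box can be skipped. Bad boxes never have to be grouped into clusters or enclosed in larger boxes. The closest earlier work is by Chulaevsky, who uses radial monotonicity \cite{C1}, and who recast the bootstrap for the lattice Anderson model as one scheme with scale dependent parameters \cite{C2}. That scheme leaves out the stage giving exponential decay, which we need. He also points out that a polynomially small initial probability should allow a simpler scheme. Our first step supplies such a probability, so we do not need, and do not reprove, the scale free starting criterion of \cite{GK1}. Letting the number of bad boxes grow with the scale is an idea from \cite{GK1}.

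Third, we pass from one energy to an interval. Elgart, Tautenhahn and Veseli\'c \cite{ETV} do this with Fubini's theorem and the Lipschitz continuity of the resolvent; see also \cite[Section~6]{C1}. The decay obtained in that way is no better than the probability estimate, hence only sub-exponential in our situation. We replace the first order difference by a difference of order proportional to $L$, which preserves exponential decay. We have not seen this device used for this purpose before.

Section~\ref{secassump} contains the hypotheses and Section~\ref{secthm} the statements. In Section~\ref{secsudec} we reduce the main theorem to a criterion on spectral projections, and in Section~\ref{seccrit} we prove the criterion. Section~\ref{secfermi}, which is not needed for the main theorem, recovers the second characterization in \cite{GK} without the Gevrey functional calculus of \cite{BGK}.

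\medskip
{\sf Notation:} $|x|$ is the maximum norm and $\scal{x}=(1+\sum_i x_i^2)^{1/2}$. For $x\in\Z^d$, the box $\Lambda_L(x)=\{u;\,|u-x|<L/2\}$ has characteristic function $\chi_{x,L}$, and $\chi_x=\chi_{x,1}$. Its belt $\overline{\Lambda}_{L-1}(x)\setminus\Lambda_{L-3}(x)$ has characteristic function $\Gamma_{x,L}$. We write $\Lambda_L=\Lambda_L(0)$. The letters $C$ and $c$ stand for positive nonrandom constants that may change from line to line.

\section{Random operators and complete localization}\label{secassump}

We work in the setting of \cite[Section~2]{GK}, and record what we use of it. Let $H=H_\omega$ be a $\Z^d$-ergodic random generalized Schr\"odinger operator, acting on scalar or vector valued functions on $\R^d$ or $\Z^d$, with constants uniform in $\omega$. We write $\Sigma$ for its almost sure spectrum, $P(B)=\chi_B(H)$, and $R(z)=(H-z)^{-1}$. The variable $\omega$ is suppressed, and statements about $H$ hold almost surely.

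In the continuum, $H$ is given by a form $\fh(u,v)=\scal{Au,Av}+\scal{u,Vv}$, with $A$ a first order differential operator and $V$ a potential. Multiplication by a real $\varphi\in C_c^\infty$ preserves the form domain, the commutator $A_\varphi=[A,\varphi]$ is multiplication by a matrix function, and
\begin{equation}\label{form}
|A_\varphi|\le C|\nabla\varphi|,\qquad \norm{Au}^2\le C\bigl(\fh(u,u)+C\norm{u}^2\bigr).
\end{equation}
On the lattice, $H$ is a potential plus a bounded operator of finite range. In both cases the Combes--Thomas estimate \cite{CT,GK2} holds: for $z$ in a compact subset of $\mathbb C\setminus\Sigma$, with constants depending on that subset,
\begin{equation}\label{CT}
\norm{\chi_xR(z)\chi_y}\le C\e^{-c|x-y|}\quad\text{for all }x,y\in\Z^d.
\end{equation}

Fix $\kappa>d/2$. Let $T_x$ be multiplication by $\scal{\cdot-x}^\kappa$, let $T=T_0$, and let $\mathcal H_\pm$ be the spaces with norms $\norm{T^{\pm1}\phi}$. The trace estimate assumed in \cite{GK} says that
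\begin{equation}\label{trace}
\mu(B):=\norm{T^{-1}P(B)}_2^2\le K_B<\infty\quad\text{if $B\cap\Sigma$ is bounded},
\end{equation}
with $K_B$ nonrandom. The generalized eigenfunction expansion (property SGEE; see \cite{KKS,K}) provides operators $\Pb(\lambda)\colon\mathcal H_+\to\mathcal H_-$ such that, for these sets $B$,
\begin{equation}\label{expansion}
P(B)=\int_B\Pb(\lambda)\,\di\mu(\lambda).
\end{equation}
For $\mu$-a.e.\ $\lambda$, the operator $T^{-1}\Pb(\lambda)T^{-1}$ is nonnegative with trace one, and the nonzero vectors in the range of $\Pb(\lambda)$ are generalized eigenfunctions with eigenvalue $\lambda$. (For classical wave operators one works at positive energies and leaves the kernel of $H$ out of $\mu$. This does not affect Theorems~\ref{thmsudec} and~\ref{thmcrit}. The direct part of Theorem~\ref{thmfermi} uses \eqref{trace} for the whole Fermi projection.)

For $x\in\Z^d$ and $L\in2\N$ we are given a restriction $H_{x,L}$ of $H$ to $\Lambda_L(x)$, with resolvent $R_{x,L}(z)$. It may be defined by Dirichlet or periodic boundary conditions, or by discarding the randomness outside the box. We only use that it is an operator of the kind described above, with uniform constants, which for large $L$ agrees with $H$ in $\Lambda_{5L/6}(x)$. That is, the coefficients coincide there, and a smooth cutoff supported there maps each of the two form domains into both.

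We fix an open interval $\I$ in which the standard hypotheses of the multiscale analysis hold \cite{GK1,K}. In the following list $J\subset\I$ is any compact interval, $E\in J$, and the constants $\gamma$ and $Q$ depend on $J$. Boxes have even sides, and $\Lambda\sqsubset\Lambda_L(x)$ means $\Lambda\subset\Lambda_{L-3}(x)$.

\begin{description}
\item[SLI.] If $\Lambda_{\ell'}(y')\sqsubset\Lambda_\ell(y)\sqsubset\Lambda_L(x)$ and $E\notin\sigma(H_{x,L})\cup\sigma(H_{y,\ell})$, then
\[
\norm{\Gamma_{x,L}R_{x,L}(E)\chi_{y',\ell'}}\le\gamma\,\norm{\Gamma_{y,\ell}R_{y,\ell}(E)\chi_{y',\ell'}}\,\norm{\Gamma_{x,L}R_{x,L}(E)\Gamma_{y,\ell}}.
\]
\item[EDI.] If $\psi$ is a generalized eigenfunction of $H$ with eigenvalue $E\notin\sigma(H_{x,L})$, then
$\norm{\chi_x\psi}\le\gamma\,\norm{\Gamma_{x,L}R_{x,L}(E)\chi_x}\,\norm{\Gamma_{x,L}\psi}$.
\item[IAD.] For some $\varrho>0$, the restrictions of $H$ to boxes at mutual distances greater than $\varrho$ are independent.
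\item[NE.] $\E\{\tr\chi_J(H_{x,L})\}\le QL^d$.
\item[W.] $\P\{\dist(E,\sigma(H_{x,L}))\le\eta\}\le QL^b\eta^\nu$ for $0<\eta\le1$, where $b>0$ and $\nu\in\,]0,1]$ are fixed.
\end{description}
Property W is the polynomial Wegner estimate assumed in \cite{GK}, with a H\"older exponent allowed. We do not discuss the variant with a sub-exponential Wegner estimate mentioned there in passing.

For $L\in6\N$ put
\[
F_{x,L}(E)=\norm{\Gamma_{x,L}R_{x,L}(E)\chi_{x,L/3}},
\]
with $F_{x,L}(E)=\norm{R_{x,L}(E)}=\infty$ if $E\in\sigma(H_{x,L})$. The box $\Lambda_L(x)$ is \emph{$(m,E)$-regular} if $F_{x,L}(E)\le\e^{-mL/2}$. Let $\cR(m,L,I,x,y)$ be the event that for each $E\in I$ at least one of $\Lambda_L(x)$, $\Lambda_L(y)$ is $(m,E)$-regular, and consider the estimate
\begin{equation}\label{MSA}
\P\{\cR(m,L,I,x,y)\}\ge1-\e^{-L^\zeta}\quad\text{whenever }|x-y|>L+\varrho.
\end{equation}
An energy belongs to the \emph{region of complete localization} $\CL$ if it lies in an open interval $I\subset\I$ with the following property. For all $\zeta\in\,]0,1[$ and $\alpha\in\,]1,\zeta^{-1}[$ there are $m>0$ and $L_0\in6\N$ such that \eqref{MSA} holds at all the scales $L_k\to\infty$, where $L_{k+1}$ is the largest element of $6\N$ not exceeding $L_k^\alpha$.

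\section{The theorems}\label{secthm}

For $x\in\Z^d$ let
\[
\W_\lambda(x)=\sup\left\{\frac{\norm{\chi_x\Pb(\lambda)\phi}}{\norm{T_x^{-1}\Pb(\lambda)\phi}};\ \phi\in\mathcal H_+,\ \Pb(\lambda)\phi\ne0\right\},
\]
and $\W_\lambda(x)=0$ if $\Pb(\lambda)=0$. Clearly $\W_\lambda(x)\le\norm{\chi_xT_x}\le C$. The main theorem is \cite[Theorem~1]{GK}.

\begin{theorem}[Germinet and Klein]\label{thmsudec}
Consider a bounded open interval $I$ whose closure lies in $\I$. If $\bar I\subset\CL$, then for every $\zeta\in\,]0,1[$
\begin{equation}\label{sudec}
\E\bigl\{\norm{\W_\lambda(x)\W_\lambda(y)}_{\mathrm L^\infty(I,\di\mu(\lambda))}\bigr\}\le C_{I,\zeta}\,\e^{-|x-y|^\zeta}\quad\text{for all }x,y\in\Z^d.
\end{equation}
In the other direction, \eqref{sudec} for a single $\zeta\in\,]0,1[$ implies $I\subset\CL$.
\end{theorem}

The second characterization is \cite[Theorem~3]{GK}. We write $P^{(E)}=P(]-\infty,E])$.

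\begin{theorem}[Germinet and Klein]\label{thmfermi}
Theorem~\ref{thmsudec} remains true with \eqref{sudec} replaced by
\begin{equation}\label{fermi}
\E\Bigl\{\sup_{E\in I}\norm{\chi_xP^{(E)}\chi_y}_2^2\Bigr\}\le C_{I,\zeta}\,\e^{-|x-y|^\zeta}\quad\text{for all }x,y\in\Z^d.
\end{equation}
\end{theorem}

Both converses come from one criterion, stated in terms of
\[
D_I(x,y)=\sup\bigl\{\norm{\chi_xP(B)\chi_y};\ B\subset I\text{ an interval}\bigr\}.
\]

\begin{theorem}\label{thmcrit}
There is $\beta_0=\beta_0(d,b,\nu)$ with the following property. Let $I$ be as in Theorem~\ref{thmsudec}, and suppose that for some $\beta>\beta_0$
\begin{equation}\label{hyp}
\E\{D_I(x,y)\}\le C\scal{x-y}^{-\beta}\quad\text{for all }x,y\in\Z^d.
\end{equation}
Let $I'$ be an open interval with closure in $I$. Then there is $m>0$ such that, for each $\zeta\in\,]0,1[$, the estimate \eqref{MSA} holds on $I'$ for all sufficiently large $L\in6\N$. In particular, $I\subset\CL$.
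\end{theorem}

\begin{remark}
The mass $m$ does not depend on $\zeta$. The proofs also show that polynomial decay suffices for the converses, as noted in \cite{GK}: any order above $2(\beta_0+\kappa)$ will do in \eqref{sudec}, and any order above $2\beta_0$ in \eqref{fermi}.
\end{remark}

\section{Decay of eigenfunction correlations}\label{secsudec}

We first deduce Theorem~\ref{thmsudec} from Theorem~\ref{thmcrit}. The two estimates in this section are essentially those of \cite[Section~4]{GK}.

\begin{proof}[Proof of Theorem~\ref{thmsudec}]
Let $\bar I\subset\CL$. Finitely many of the intervals in the definition of $\CL$ cover $\bar I$, so we may assume that $I$ is contained in one of them. Given $\zeta$, choose $\xi\in\,]\zeta,1[$ and $\alpha\in\,]1,\xi^{-1}[$ with $\xi/\alpha>\zeta$, and take $m$ and $L_k$ corresponding to $\xi$ and $\alpha$. If $\psi$ is a generalized eigenfunction with eigenvalue $\lambda\in I$ and $\Lambda_L(x)$ is $(m,\lambda)$-regular, EDI gives
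\[
\norm{\chi_x\psi}\le\gamma\e^{-mL/2}\norm{\Gamma_{x,L}\psi}\le CL^\kappa\e^{-mL/2}\norm{T_x^{-1}\psi}.
\]
Hence the norm in \eqref{sudec}, which is always at most $C$, is at most $CL^\kappa\e^{-mL/2}$ on $\cR(m,L,I,x,y)$. If $L_k+\varrho<|x-y|\le L_{k+1}+\varrho$, its expectation is therefore at most
\[
CL_k^\kappa\e^{-mL_k/2}+C\e^{-L_k^\xi}\le C\e^{-(|x-y|-\varrho)^{\xi/\alpha}}\le C\e^{-|x-y|^\zeta}.
\]
The case $|x-y|\le L_0+\varrho$ is absorbed in the constant, and \eqref{sudec} follows.

For the converse, the definition of $\W_\lambda$ and $\norm{T^{-1}\Pb(\lambda)T^{-1}}\le1$ give
\begin{align*}
\norm{\chi_x\Pb(\lambda)\chi_0}&\le\W_\lambda(x)\norm{T_x^{-1}\Pb(\lambda)\chi_0}\le C\scal{x}^\kappa\W_\lambda(x),\\
\norm{\chi_0\Pb(\lambda)\chi_x}&\le\W_\lambda(0)\norm{T^{-1}\Pb(\lambda)\chi_x}\le C\scal{x}^\kappa\W_\lambda(0).
\end{align*}
The two operators on the left are adjoint to each other. Taking the geometric mean and using \eqref{expansion} and \eqref{trace}, we get
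\begin{equation}\label{DW}
D_I(x,0)\le CK_I\scal{x}^\kappa\norm{\W_\lambda(x)\W_\lambda(0)}_{\mathrm L^\infty(I,\di\mu(\lambda))}^{1/2}.
\end{equation}
By covariance, $\E\{D_I(x,y)\}=\E\{D_I(x-y,0)\}$. So \eqref{sudec} and Jensen's inequality imply \eqref{hyp} for every $\beta$, and Theorem~\ref{thmcrit} gives $I\subset\CL$.
\end{proof}

\section{From spectral projections to complete localization}\label{seccrit}

We now prove Theorem~\ref{thmcrit}. Fix a compact interval $J\subset I$ containing $\overline{I'}$ in its interior, and let $\delta=\frac12\dist(J,\R\setminus I)$. Constants and thresholds for $L$ will be uniform in $E\in J$ and in the centers of the boxes. We make no attempt to optimize the exponents, and take
\[
a=b+d+2,\qquad\theta=\frac{300a}{\nu},\qquad q=\frac{a+\theta}{\nu},\qquad\beta_0=2d+1+3q+3\theta.
\]

The first two lemmas give the initial estimate. Only the second uses \eqref{hyp}.

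\begin{lemma}\label{lemres}
For $E\in J$, $0<|\eta|\le\delta$ and $x,y\in\Z^d$,
\[
\norm{\chi_xR(E+i\eta)\chi_y}\le C|\eta|^{-1}\scal{x-y}D_I(x,y)+C\e^{-c|x-y|}.
\]
\end{lemma}

\begin{proof}
Write $I=\,]E_-,E_+[$. If $f$ is left continuous and of bounded variation on $\R$, then $f(H)P(I)=f(E_+)P(I)-\int_IP(]E_-,t])\,\di f(t)$. Consequently
\begin{equation}\label{BV}
\norm{\chi_xf(H)\chi_y}\le\bigl(\sup|f|+\Var f\bigr)D_I(x,y)+\sup_{\R\setminus I}|f|.
\end{equation}

Taking adjoints, we may assume $\eta>0$. With $z=E+i\eta$, $z_0=E+i\delta$ and any integer $n\ge0$,
\[
R(z)=\sum_{k=1}^n(z-z_0)^{k-1}R(z_0)^k+f(H),\qquad f(t)=\Bigl(\frac{z-z_0}{t-z_0}\Bigr)^n\frac1{t-z}.
\]
The ratio in parentheses has modulus at most $1$ on $\R$ and at most $\frac12$ outside $I$. Thus $|f|\le\eta^{-1}$ and $|f'(t)|\le(n+1)|t-z|^{-2}$ on $\R$, so that $\Var f\le\pi(n+1)\eta^{-1}$, while $|f|\le2^{-n}\delta^{-1}$ outside $I$.

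Inserting $1=\sum_u\chi_u$ between the factors, and spending half of the decay in \eqref{CT} on the sums, we get $\norm{\chi_xR(z_0)^k\chi_y}\le C^k\e^{-c|x-y|}$. So there is a constant $M\ge2$ such that, for all $n$,
\[
\norm{\chi_xR(z)\chi_y}\le M^n\e^{-c|x-y|}+5(n+1)\eta^{-1}D_I(x,y)+2^{-n}\delta^{-1}.
\]
Take $n=\lfloor c|x-y|/(2\log M)\rfloor$.
\end{proof}

\begin{lemma}\label{leminit}
If $L\in6\N$ is large, then $\P\{F_{x,L}(E)>L^{-\theta}\}\le L^{-\theta}$ for all $E\in J$ and $x\in\Z^d$.
\end{lemma}

\begin{proof}
We place $x$ at the origin and write $\Gamma=\Gamma_{0,L}$, $\chi=\chi_{0,L/3}$, $R_L=R_{0,L}$. Let $z=E+i\eta$ with $\eta=\frac12L^{-2q-\theta}$. We need the geometric resolvent inequality
\begin{equation}\label{GRI}
\norm{\Gamma R_L(z)\chi}\le C\bigl(1+\norm{R_L(z)}\bigr)X,\qquad X:=\norm{\chi_{\Lambda_L\setminus\Lambda_{L/2}}R(z)\chi},
\end{equation}
and recall its standard proof. Let $\varphi$ be a cutoff equal to $1$ on $\Lambda_{2L/3}$ and supported in $\Lambda_{3L/4}$. On the lattice, \eqref{GRI} follows from $\Gamma R_L(z)\chi=-\Gamma R_L(z)[H,\varphi]R(z)\chi$.

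In the continuum we read this identity in the form sense. Let $\psi$ be a second cutoff, equal to $1$ near $\supp\nabla\varphi$ and supported in $\Lambda_{5L/6}\setminus\Lambda_{L/2}$. Both cutoffs are smooth, with values in $[0,1]$ and gradients at most $1$. For unit vectors $f,g$ put $u=R(z)\chi f$ and $v=R_L(\bar z)\Gamma g$. Test the equation for $u$ with $\varphi v$, test the equation for $v$ with $\varphi u$, and subtract. Since $\varphi\chi=\chi$ and $\varphi\Gamma=0$,
\[
\scal{g,\Gamma R_L(z)\chi f}=\scal{A\varphi v,Au}-\scal{Av,A\varphi u}=\scal{A_\varphi v,A\psi u}-\scal{Av,A_\varphi u}.
\]
By \eqref{form}, $\norm{v}+\norm{Av}\le C(1+\norm{R_L(z)})$ and $\norm{A_\varphi u}\le CX$. Since $\psi\chi=0$,
\[
\fh(\psi u,\psi u)=\re\fh(\psi^2u,u)+\norm{A_\psi u}^2=E\norm{\psi u}^2+\norm{A_\psi u}^2,
\]
so \eqref{form} also gives $\norm{A\psi u}\le CX$. This proves \eqref{GRI}.

By W, we have $\norm{R_L(z)}\le\norm{R_L(E)}\le L^q$ outside an event of probability $QL^{b-\nu q}\le\frac12L^{-\theta}$. In that case the resolvent identity and \eqref{GRI} yield
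\[
F_{0,L}(E)\le\eta L^{2q}+CL^qX=\tfrac12L^{-\theta}+CL^qX.
\]
To bound $X$ we sum Lemma~\ref{lemres} over at most $CL^{2d}$ pairs of unit cubes, whose centers are at distances between $L/13$ and $L$. By \eqref{hyp}, $\E\{X\}\le C\eta^{-1}L^{2d+1-\beta}$. Markov's inequality gives
\[
\P\{CL^qX>\tfrac12L^{-\theta}\}\le CL^{2d+1+3q+2\theta-\beta}=CL^{\beta_0-\beta}L^{-\theta},
\]
which is at most $\frac12L^{-\theta}$ for large $L$.
\end{proof}

We turn to the induction on scales. It concerns the quantity
\[
p(L,m)=\sup_{E\in J,\ x\in\Z^d}\P\{F_{x,L}(E)>\e^{-mL}\},
\]
which is nondecreasing in $m\in\R$.

\begin{lemma}\label{lemstep}
Let $\ell,L\in6\N$ satisfy $\ell\ge\max\{12,3\varrho,\gamma,Q\}$ and $2\ell\le L\le\ell^2/6$. Let $m>0$, $S\in\N$ and $\e^w\ge L^a$. Then
\[
p\Bigl(L,\ m\Bigl(1-\frac{5S\ell}{L}\Bigr)-\frac{2w}{\ell}\Bigr)\le\bigl(L^ap(\ell,m)\bigr)^S+L^a\e^{-\nu w}.
\]
\end{lemma}

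\begin{proof}
Fix $E\in J$ and center the box of side $L$ at the origin. Let $n=\lfloor L/\ell\rfloor-1$ and
\[
r_j=\tfrac L3+j\bigl(\tfrac{2\ell}3+4\bigr),\qquad j=0,\dots,n.
\]
These are even integers, and $r_n\le L-4$ because $6L\le\ell^2$. For $0\le j<n$ define the shell
\[
Y_j=\bigl\{y\in\Z^d;\ |y|=\tfrac12(r_j+4)-\tfrac\ell6\bigr\}.
\]
The cubes $\Lambda_{\ell/3}(y)$, $y\in Y_j$, cover the belt of $\Lambda_{r_j+4}$, and the boxes $\Lambda_\ell(y)$, $y\in Y_j$, are contained in $\Lambda_{r_{j+1}}$. Call $Y_j$ \emph{good} if $F_{y,\ell}(E)\le\e^{-m\ell}$ for all $y\in Y_j$, and \emph{bad} otherwise.

We discard two events. The first is that one of the $n+1$ boxes $\Lambda_L$ and $\Lambda_{r_j+4}$, $j<n$, has a resolvent of norm greater than $\e^w$ at $E$. By W its probability is at most $QL^{b+1}\e^{-\nu w}\le L^a\e^{-\nu w}$. The second is that at least $4S$ shells are bad. Keeping every fourth bad shell, we then find $S$ points $y\in\Lambda_L\cap\Z^d$ with $F_{y,\ell}(E)>\e^{-m\ell}$, at mutual distances at least $4(\ell/3+2)>\ell+\varrho$. By IAD this has probability at most $(L^dp(\ell,m))^S$.

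Outside these events, put $G=\Gamma_{0,L}R_{0,L}(E)$ and $N_j=\norm{G\chi_{0,r_j}}$. Then
\[
F_{0,L}(E)=N_0\le N_1\le\dots\le N_n\le\e^w.
\]
If $Y_j$ is good, we apply SLI to $\Lambda_{r_j}\sqsubset\Lambda_{r_j+4}\sqsubset\Lambda_L$, and then to $\Lambda_{\ell/3}(y)\sqsubset\Lambda_\ell(y)\sqsubset\Lambda_L$:
\begin{align*}
N_j&\le\gamma\e^w\norm{G\Gamma_{0,r_j+4}}\le\gamma\e^w\sum_{y\in Y_j}\norm{G\chi_{y,\ell/3}}\\
&\le\gamma^2L^d\e^{w-m\ell}N_{j+1}\le\e^{2w-m\ell}N_{j+1}.
\end{align*}
If $Y_j$ is bad we use $N_j\le N_{j+1}$. The number of good shells is at most $n$ and at least $n-4S+1\ge L/\ell-5S$. Hence
\[
F_{0,L}(E)\le\e^{(2n+1)w-m(L-5S\ell)},
\]
and the lemma follows since $2n+1\le2L/\ell$.
\end{proof}

\begin{lemma}\label{lemfixed}
There is $m>0$ such that, for each $\xi\in\,]0,1[$, we have $p(L,m)\le\e^{-L^\xi}$ for all sufficiently large $L\in6\N$.
\end{lemma}

\begin{proof}
Take a large $\ell_1\in6\N$, let $s_1=4a\log\ell_1$ and $m_1=\theta\ell_1^{-1}\log\ell_1$, and define
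\[
\ell_{k+1}=160\,k^22^k\ell_k,\qquad s_{k+1}=2^ks_k,\qquad m_{k+1}=m_k\Bigl(1-\frac1{8k^2}\Bigr)-\frac{6s_{k+1}}{\nu\ell_k}.
\]
Since $\ell_{k+2}/\ell_k=O(k^44^k)$ and $\ell_k\ge160^{k-1}\ell_1$, for large $\ell_1$ we have $\ell_{k+2}\le\ell_k^2/6$ for all $k$. In particular $\ell_{k+1}\le\ell_k^2$, while $s_{k+1}\ge2s_k$, so $\ell_k^{4a}\le\e^{s_k}$ for all $k$. The sequence $s_{k+1}/\ell_k$ starts at $2s_1/\ell_1$ and decreases at each step by a factor of at least $80$. Therefore
\[
\sum_k\frac{6s_{k+1}}{\nu\ell_k}\le\frac{18s_1}{\nu\ell_1}\le\frac{m_1}4.
\]
As $\sum_k(8k^2)^{-1}\le\frac14$, it follows that $m_1/2\le m_k\le m_1$ for all $k$.

Lemma~\ref{leminit} gives $p(\ell_1,m_1)\le\ell_1^{-\theta}\le\e^{-s_1}$. Suppose that $p(\ell_k,m_k)\le\e^{-s_k}$, and let $L\in6\N$ with $\ell_{k+1}\le L\le\ell_{k+2}$. Apply Lemma~\ref{lemstep} with $\ell=\ell_k$, $m=m_k$, $S=2^{k+2}$ and $w=3s_{k+1}/\nu$. Since $5S\ell_k/L\le(8k^2)^{-1}$ and $L^a\le\ell_k^{2a}\le\e^{s_k/2}$, we get
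\begin{equation}\label{induction}
p(L,m_{k+1})\le\e^{-Ss_k/2}+\e^{s_k/2-3s_{k+1}}\le2\e^{-2s_{k+1}}\le\e^{-s_{k+1}}.
\end{equation}
The case $L=\ell_{k+1}$ continues the induction, so \eqref{induction} holds for all $k$. Finally, $\log_2s_{k+1}$ and $\log_2\ell_{k+2}$ are both $\frac12k^2+O(k\log k)$. Hence $s_{k+1}\ge\ell_{k+2}^\xi$ for large $k$, and we may take $m=m_1/2$.
\end{proof}

It remains to treat all energies simultaneously. The next lemma is deterministic.

\begin{lemma}\label{lemdiff}
Let $n\in\N$ and $\eps,\eta>0$. Suppose that $\dist(E,\sigma(H_{x,L}))\ge3n^2\eta$, and that the set $B=\{t\in[E,E+n^2\eta];\ F_{x,L}(t)>\eps\}$ has Lebesgue measure $|B|<\eta$. Then
\[
F_{x,L}(E)\le2^n\eps+2^{-n}\eta^{-1}.
\]
\end{lemma}

\begin{proof}
The set of $h$ such that $E+jh\in B$ for some $j\in\{1,\dots,n\}$ has measure at most $\sum_j|B|/j<n\eta$. Choose $h\in\,]0,n\eta]$ outside this set. The resolvent identity, applied $n$ times, gives
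\[
\sum_{j=0}^n(-1)^{n-j}\binom nj R_{x,L}(E+jh)=n!\,h^n\prod_{j=0}^nR_{x,L}(E+jh).
\]
Each $E+jh$ is at distance at least $2n^2\eta$ from the spectrum, and $n!\,h^n\le(n^2\eta)^n$. So the right side has norm at most $2^{-n}\eta^{-1}$. Multiply by $\Gamma_{x,L}$ on the left and by $\chi_{x,L/3}$ on the right. The term $j=0$ then has norm $F_{x,L}(E)$, and the other terms of the sum have total norm at most $2^n\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmcrit}]
Take $m$ from Lemma~\ref{lemfixed}. Given $\zeta$, fix $\xi\in\,]\zeta,1[$. For large $L\in6\N$ put $\eta=\e^{-L^\xi/2}$ and $n=\lceil mL\rceil$. Since $\frac14<\log2<\frac34$, for $L$ large enough we have
\begin{equation}\label{large}
2^n\e^{-mL}+2^{-n}\eta^{-1}\le\e^{-mL/4},\qquad6n^2\eta<\min\{1,\dist(I',\R\setminus J)\}.
\end{equation}
Let $B_x=\{t\in J;\ F_{x,L}(t)>\e^{-mL}\}$. By Lemma~\ref{lemfixed} and Fubini's theorem, $\E\{|B_x|\}\le|J|\eta^2$, and hence $\P\{|B_x|\ge\eta\}\le|J|\eta$. If $|B_x|<\eta$, then Lemma~\ref{lemdiff} and \eqref{large} show that $\Lambda_L(x)$ is $(\frac m2,E)$-regular for every $E\in I'$ at distance at least $3n^2\eta$ from $\sigma(H_{x,L})$.

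Now let $|x-y|>L+\varrho$. Suppose that $|B_x|,|B_y|<\eta$ but $\cR(\frac m2,L,I',x,y)$ fails. Then some $E\in I'$ is within $3n^2\eta$ of both spectra, so $H_{x,L}$ has an eigenvalue in $J$ within $6n^2\eta$ of $\sigma(H_{y,L})$. The two operators are independent. We condition on $H_{x,L}$, apply W to $H_{y,L}$ at each eigenvalue of $H_{x,L}$ in $J$, and count these eigenvalues by NE. Altogether,
\[
1-\P\{\cR(\tfrac m2,L,I',x,y)\}\le2|J|\eta+Q^2L^{d+b}(6n^2\eta)^\nu\le\e^{-L^\zeta}
\]
for large $L$. This is \eqref{MSA} on $I'$, with mass $m/2$. Given $\alpha$, it holds at all the scales $L_k$ once $L_0$ is large, so $I'\subset\CL$. The intervals $I'$ exhaust $I$.
\end{proof}

This completes the proof of Theorem~\ref{thmsudec}.

\section{Decay of Fermi projections}\label{secfermi}

For the direct part of Theorem~\ref{thmfermi} we combine Lemma~\ref{lemres} with a contour integral for the Fermi projection, as used by Aizenman and Graf \cite{AG}. The passage to the Hilbert--Schmidt norm is that of \cite{GK}.

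\begin{proof}[Proof of Theorem~\ref{thmfermi}]
Let $\bar I\subset\CL$. Since $\CL$ is open, there is a bounded open interval $I_1\supset\bar I$ with closure in $\CL$. We use Lemma~\ref{lemres} and \eqref{BV} with $\bar I$ and $I_1$ in the roles of $J$ and $I$, and with the corresponding $\delta$.

Fix $x,y\in\Z^d$ and $E\in I$, and let $\eps=\delta\e^{-|x-y|}$. Consider the positively oriented rectangle with sides on the lines $\re z=\inf(\Sigma\cup I)-1$, $\re z=E$ and $\im z=\pm\delta$. Let $\mathcal C$ be this contour with the segment from $E-i\eps$ to $E+i\eps$ removed. Cauchy's formula gives
\[
P^{(E)}=g(H)-\frac1{2\pi i}\int_{\mathcal C}R(z)\,\di z,\qquad g(t)=\frac1\pi\arctan\frac{\eps}{E-t},\quad g(E)=\frac12.
\]
Indeed, $g(t)$ is the contribution of the removed segment for $t\ne E$, and the scalar identity extends to $t=E$ by left continuity. We have $|g|\le\frac12$ and $\Var g=2$, and $|g|\le\eps/\delta$ outside $I_1$. Apply \eqref{BV} to $g$, Lemma~\ref{lemres} on the side $\re z=E$, and \eqref{CT} on the other three sides. Since $\int_\eps^\delta\eta^{-1}\di\eta=|x-y|$, we obtain
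\[
\sup_{E\in I}\norm{\chi_xP^{(E)}\chi_y}\le C\scal{x-y}^2D_{I_1}(x,y)+C\e^{-c|x-y|}.
\]
By \eqref{trace} and covariance, $\norm{\chi_xP^{(E)}\chi_y}_1\le\norm{\chi_xP^{(E)}}_2\norm{\chi_yP^{(E)}}_2\le C$ for $E\in I$. As $\norm{\cdot}_2^2\le\norm{\cdot}\,\norm{\cdot}_1$, the last display also holds for the squared Hilbert--Schmidt norm. Now \eqref{fermi} follows from \eqref{DW} and from \eqref{sudec} on $I_1$, used with an exponent in $]\zeta,1[$.

Conversely, for an interval $B\subset I$, the projection $P(B)$ is a strong limit of differences $P^{(E)}-P^{(E')}$ with $E,E'\in I$. Hence $D_I(x,y)\le2\sup_{E\in I}\norm{\chi_xP^{(E)}\chi_y}_2$. So \eqref{fermi} implies \eqref{hyp} for every $\beta$, and $I\subset\CL$ by Theorem~\ref{thmcrit}.
\end{proof}

\end{document}
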